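\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\LO}{\mathrm{LO}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Embeddability in strongly continuous semigroups]{Embeddability in strongly continuous semigroups: compact operators and the general case}
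\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Embedding problem, $C_0$-semigroup, Volterra operator, roots of operators, complete analytic set}
\subjclass[2020]{47D06, 47B07, 47B37, 03E15}

\begin{abstract}
We study Eisner's problem of deciding whether an operator is the value at time one of a $C_0$-semigroup. For a compact Hilbert space operator which is injective or has dense range, this holds if and only if the operator has $n$-th roots whose first $n$ powers are bounded independently of $n$. Equivalently, it is a norm limit of exponentials of matrices whose semigroups are uniformly bounded on $[0,1]$. Without compactness there is no Borel criterion. The embeddable operators on Hilbert space form a complete analytic set, even among invertible operators, and even among injective quasinilpotent operators with dense range. The same is true of the operators having a square root.
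\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Banach space and let $\B(X)$ be the algebra of its bounded operators. The powers of $T\in\B(X)$ describe an evolution in discrete time, and one would like to know when they can be interpolated in continuous time. We call $T$ \emph{embeddable} if $T=T_1$ for some $C_0$-semigroup $(T_t)_{t\ge0}$ on $X$. The problem of recognizing the embeddable operators was raised by Eisner (\cite{E1}, \cite[Chapter V]{E2}), by analogy with the embedding of a measure preserving transformation in a flow.

Two general tests are known. It is sufficient that a holomorphic logarithm exist near the spectrum of $T$. It is necessary that $\ker T$ and $X/\overline{TX}$ have dimension $0$ or $\infty$. On Hilbert space, the second test is decisive for normal operators and for isometries \cite{E1}. Later work has dealt with particular families: real and positive operators \cite{ER}, composition and analytic Toeplitz operators \cite{CL}, and Toeplitz operators with smooth symbols \cite{FGOY}. An embeddable operator has roots of all orders, so the problem is also related to the older one of finding roots of operators \cite{HLS,DP,CM}.

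Neither test settles the case of the Volterra operator $V$ on $L^2(0,1)$, which is compact, quasinilpotent and injective, and has dense range. It is embeddable because of an explicit formula, that of the Riemann--Liouville semigroup
\[
V_tf(x)=\frac1{\Gamma(t)}\int_0^xf(u)(x-u)^{t-1}\,du,\qquad t>0.
\]
Alam, Chalendar, El Chami, Fricain and Lef\`evre \cite{ACEFL} determined the ideal properties of this semigroup, starting from a discussion of the general embedding problem. Their example suggests two questions. Which operators of the same kind as $V$ are embeddable? Is there a criterion for arbitrary operators?

This paper answers both. We first show (Theorem~\ref{thm:compact}) that a compact Hilbert space operator $T$ which is injective or has dense range is embeddable if and only if there are operators $R_n$, $n\ge1$, with
\begin{equation}\label{eq:roots}
R_n^n=T\qquad\text{and}\qquad \sup_{n\ge1}\ \max_{0\le k\le n}\|R_n^k\|<\infty .
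\end{equation}
No continuity, and no relation between different roots, is assumed. We also obtain a criterion involving only finite matrices. In particular, such an operator lies on a contraction semigroup exactly when it is a norm limit of exponentials of dissipative matrices. For unicellular compact operators with dense range, the criterion \eqref{eq:roots} is valid on every Banach space.

We then show that the general problem has no Borel solution (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). With each linear order on $\N$ we associate, continuously, a Hilbert space operator. It is embeddable if the order has an infinite descending sequence, and it has no root of any order $d\ge2$ otherwise. Hence the embeddable operators form a complete analytic set, and so do the squares. Consequently, no countable combination of conditions on spectra, dimensions of kernels, singular values, or norms of polynomials in $T$ and $T^*$ can characterize embeddability. Our operators can be chosen arbitrarily close to a unitary operator. They can also be chosen quasinilpotent and injective with dense range, so that they share with $V$ all the properties listed above except compactness.

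The first result is an analogue of Kingman's theorem \cite{King}, by which an invertible stochastic matrix lies on a Markov semigroup if and only if it has stochastic roots of all orders. Passing from a compact set of roots to a continuous semigroup, up to a compact group, is a strategy familiar from the embedding problem for probability measures; see \cite[Chapter III]{Heyer} and \cite{DM}. The second result has precedents in the non-Borel theorems for iterates of continuous functions \cite{HL} and for conjugacy in ergodic theory \cite{FRW}. Its proof uses operator weighted shifts, as in \cite{Lam}, and the logarithmic growth of the triangular part of the Hilbert matrix, as in \cite{KP}.

The plan is as follows. Section~\ref{sec:prelim} gathers standard facts. Section~\ref{sec:compact} treats compact operators. In Section~\ref{sec:algebra} we attach to each linear order an operator algebra which detects whether it is a well-order. In Section~\ref{sec:complexity} we encode this algebra in the commutant of a single operator and prove the non-Borel theorem. The last two sections do not depend on Section~\ref{sec:compact}.

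\section{Preliminaries}\label{sec:prelim}

Throughout, $H$ is a separable complex Hilbert space and $\T$ is the unit circle. If $X$ is separable, the strong operator topology is metrizable on bounded subsets of $\B(X)$, and multiplication is jointly continuous there. A bounded set $\mathcal C$ is strongly relatively compact as soon as $\mathcal Cv$ is relatively compact for all $v$ in a total subset of $X$.

\subsection{Two ways of producing semigroups}

The first lemma is the usual suspension construction.

\begin{lemma}\label{lem:susp}
For every $A\in\B(H)$, the operator $A\otimes I$ on $H\otimes\ell^2$ is embeddable.
\end{lemma}

\begin{proof}
Identify $H\otimes\ell^2$ with $L^2((0,1);H)$ and put
\[
(T_tf)(s)=A^{\lfloor s+t\rfloor}f\big(s+t-\lfloor s+t\rfloor\big).
\]
This is a semigroup with $T_1=A\otimes I$ and $\|T_t\|\le\max(1,\|A\|)$ for $t\le1$. If $f$ is continuous with compact support, then $T_tf\to f$ as $t\to0$. So the semigroup is strongly continuous.
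\end{proof}

The second is a version for the half-line of a classical fact on ray representations \cite{Bar}.

\begin{lemma}\label{lem:ray}
Let $(A_t)_{t\ge0}$ be a strongly continuous family of non-zero operators on $X$, with $A_0=I$ and $A_sA_t\in\T A_{s+t}$ for all $s,t\ge0$. Then there is a continuous real function $u$ such that $(\e^{-iu(t)}A_t)_{t\ge0}$ is a $C_0$-semigroup.
\end{lemma}

\begin{proof}
Write $A_sA_t=c(s,t)A_{s+t}$. The function $c$ is continuous, since locally it has the form $\varphi(A_sA_tv)/\varphi(A_{s+t}v)$. Hence $c=\e^{i\theta}$ with $\theta$ real, continuous and $\theta(0,0)=0$. Associativity and connectedness give
\begin{equation}\label{eq:cocycle}
\theta(s,t)+\theta(s+t,r)=\theta(t,r)+\theta(s,t+r).
\end{equation}
Let $f(t)=\int_0^1\theta(t,r)\,dr$ and $g(t)=\int_0^t\theta(r,1)\,dr$. Integrating \eqref{eq:cocycle} over $r\in[0,1]$, we get
\[
\theta(s,t)=f(s)+f(t)-f(s+t)+\int_0^t\big(\theta(s,r+1)-\theta(s,r)\big)\,dr .
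\]
By \eqref{eq:cocycle} again, the integrand equals $\theta(s+r,1)-\theta(r,1)$, so the integral is $g(s+t)-g(s)-g(t)$. Thus $u=f-g$ satisfies $\theta(s,t)=u(s)+u(t)-u(s+t)$, and the lemma follows.
\end{proof}

\subsection{Borel sets of operators}

Let $X$ be separable. We equip $\B(X)$ with the Borel structure of the strong operator topology. This makes it a standard Borel space, on which multiplication is a Borel map. A subset of a standard Borel space is \emph{analytic} if it is a Borel image of a standard Borel space. It is \emph{complete analytic} if, moreover, every analytic set is its preimage under some Borel map. A complete analytic set is not Borel.

Let $\LO\subset\{0,1\}^{\N\times\N}$ be the compact space of strict linear orders on $\N$. We use the following result; see \cite[Section 27]{Kech}.

\begin{theorem}[Lusin--Sierpi\'nski]\label{thm:LS}
The set of elements of $\LO$ which are not well-orders is complete analytic.
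\end{theorem}

\begin{lemma}\label{lem:analytic}
The set of embeddable operators is analytic in $\B(X)$, and so is the set of $d$-th powers for every $d\ge2$.
\end{lemma}

\begin{proof}
The second assertion is clear. For the first, consider the families $(T_q)$ indexed by the rationals $q\ge0$ which satisfy the semigroup law, are bounded on $[0,1]$, and tend strongly to $T_0=I$ as $q\to0$. The last condition can be tested on a countable dense set, so these families form a Borel set. For each of them, $q\mapsto T_qv$ is uniformly continuous on bounded sets, so the family extends to a $C_0$-semigroup. The embeddable operators are the image of this Borel set under $(T_q)\mapsto T_1$.
\end{proof}

\subsection{Two facts on Hilbert space}

Hilbert's inequality states that the matrix $\big(1/(p+q+1)\big)_{p,q\ge0}$ has norm $\pi$ on $\ell^2$.

We also need quasicentral approximate units \cite{Arv}. For every $A\in\B(H)$, there are finite rank operators $Q_l$ with $0\le Q_l\le I$ such that $Q_l\to I$ strongly and $\|Q_lA-AQ_l\|\to0$.

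\section{Compact operators}\label{sec:compact}

We call $T\in\B(X)$ \emph{indecomposable} if no idempotent other than $0$ and $I$ commutes with it. A unicellular operator, that is, one whose closed invariant subspaces are totally ordered, is indecomposable. The next proposition is the main step of this section.

\begin{prop}\label{prop:core}
Let $X$ be separable and let $T\in\B(X)$ have dense range. Assume that $X$ is a Hilbert space or that $T$ is indecomposable. Suppose that there are $R_j\in\B(X)$, integers $n_j\to\infty$ and $M\ge1$ such that:
\begin{enumerate}[(a)]
\item $R_j^{n_j}\to T$ strongly;
\item the set $\mathcal C=\{R_j^k: j\ge1,\ 0\le k\le n_j\}$ is bounded by $M$ and strongly relatively compact.
\end{enumerate}
Then $T=T_1$ for a $C_0$-semigroup with $\|T_t\|\le M^3$ for $0\le t\le1$.
\end{prop}

\begin{proof}
All limits of operators in this proof are strong. For an integer $q\ge1$, the closure $\mathcal C_q$ of $\{R_j^k:j\ge1,\ 0\le k\le qn_j\}$ is compact, since its elements are products of $q$ elements of $\overline{\mathcal C}$. Fix a free ultrafilter $\U$ on $\N$. For $t\ge0$, let $\cS_t$ be the set of all operators $\lim_\U R_j^{k_j}$, where $(k_j/n_j)$ is bounded and $\lim_\U k_j/n_j=t$. These sets are non-empty, all their elements commute, and
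\[
I\in\cS_0,\qquad T\in\cS_1,\qquad \cS_s\cS_t\subset\cS_{s+t}.
\]

\emph{Step 1: compactness.} We claim that if $t_m\to t$ and $A_m\in\cS_{t_m}$, then a subsequence of $(A_m)$ converges to an element of $\cS_t$.

Choose an integer $q>\sup_m t_m$ and a metric $\varrho$ on $\mathcal C_q$. Since $A_m\in\mathcal C_q$, we may assume that $A_m\to A$. For each $j$, let $k_j\le qn_j$ minimize $|k/n_j-t|+\varrho(R_j^k,A)$. For every $m$, the limit along $\U$ of these minima is at most $|t_m-t|+\varrho(A_m,A)$. So this limit is zero, and $A\in\cS_t$.

\emph{Step 2: the set $G=\cS_0$ is a compact group.} Let $A=\lim_\U R_j^{k_j}\in\cS_t$, and choose $q$ with $k_j\le qn_j$ for all $j$. Then $AB=T^q$, where $B=\lim_\U R_j^{qn_j-k_j}$. Hence every element of every $\cS_t$ has dense range.

By Step 1, $G$ is a compact commutative semigroup. For $g\in G$, the closure of $\{g^m:m\ge1\}$ is a compact semigroup, so it contains an idempotent. This idempotent has dense range and therefore equals $I$. If $g^{m_l}\to I$, then any cluster point of $(g^{m_l-1})$ is an inverse of $g$ in $G$. Thus $G$ is a compact abelian group, bounded by $M$. Moreover,
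\begin{equation}\label{eq:coset}
\cS_t=GA\qquad\text{for every }A\in\cS_t .
\end{equation}
Indeed, let $A,B\in\cS_t$ be given by $(k_j)$ and $(k'_j)$. Then $g=\lim_\U R_j^{|k_j-k'_j|}$ belongs to $G$, and either $B=gA$ or $A=gB$.

For a character $\chi$ of $G$, put $P_\chi v=\int_G\overline{\chi(g)}\,gv\,dg$. The $P_\chi$ are idempotents which commute with every $\cS_t$. The group acts on $X_\chi=P_\chi X$ by the scalars $\chi(g)$, and the spaces $X_\chi$ span a dense subspace of $X$.

\emph{Step 3: a semigroup on each $X_\chi\neq\{0\}$.} Let
\[
\Sigma_t=\{\zeta A|_{X_\chi}:\zeta\in\T,\ A\in\cS_t\}.
\]
By Step 2 and \eqref{eq:coset}, $\Sigma_t$ consists of the unimodular multiples of one non-zero operator. The claim of Step 1 also holds for the sets $\Sigma_t$.

Given $t_0$, choose $v\in X_\chi$ and a functional $\varphi$ with $\varphi(Bv)\ne0$ for $B\in\Sigma_{t_0}$. By Step 1 the same holds on $\Sigma_t$ for $t$ near $t_0$. For such $t$ there is a unique $B_t\in\Sigma_t$ with $\varphi(B_tv)>0$. By Step 1 and uniqueness, $t\mapsto B_t$ is strongly continuous. We join such local selections end to end, multiplying each by a unimodular constant. This gives a strongly continuous family $A_t\in\Sigma_t$, $t\ge0$, with $A_0=I$.

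Lemma~\ref{lem:ray} now provides a $C_0$-semigroup $S_t^\chi\in\Sigma_t$ on $X_\chi$. The operator $S_1^\chi$ is a unimodular multiple of $T|_{X_\chi}$. After multiplying $S^\chi_t$ by $\e^{i\tau t}$ for a suitable real $\tau$, we have $S_1^\chi=T|_{X_\chi}$.

\emph{Step 4: conclusion.} For $t\le1$, the set $\cS_t$ contains an operator of norm at most $M$. If $T$ is indecomposable, then $X=X_\chi$ for some $\chi$, and we are done.

Suppose that $X$ is a Hilbert space. The Hilbert norm $|v|=(\int_G\|gv\|^2dg)^{1/2}$ satisfies $M^{-1}\|v\|\le|v|\le M\|v\|$ and makes $G$ unitary. The spaces $X_\chi$ are orthogonal for this norm. Hence, for any $\zeta_\chi\in\T$, the sum $\sum_\chi\zeta_\chi P_\chi$ converges strongly and has norm at most $M^2$. Given $t$ and $A\in\cS_t$, write $S^\chi_t=\zeta_\chi A|_{X_\chi}$ and put
\[
T_t=\Big(\sum_\chi\zeta_\chi P_\chi\Big)A .
\]
Then $T_t$ is bounded, it agrees with $S_t^\chi$ on each $X_\chi$, and $\|T_t\|\le M^3$ for $t\le1$. By density, $(T_t)$ is a $C_0$-semigroup with $T_1=T$.
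\end{proof}

A \emph{matrix exponential of bound $M$} is an operator $\e^AP$ on $H$, where $P$ is an orthogonal projection of finite rank, $A\in\B(PH)$, and $\|\e^{tA}\|\le M$ for $0\le t\le1$. Bound $1$ means that $A$ is dissipative.

\begin{theorem}\label{thm:compact}
Let $T\in\B(H)$ be compact. Assume that $T$ is injective or has dense range. The following assertions are equivalent:
\begin{enumerate}[(i)]
\item The operator $T$ is embeddable.
\item There is $M$ such that, for every $n\ge1$, the operator $T$ has an $n$-th root $R_n$ with $\|R_n^k\|\le M$ for $0\le k\le n$.
\item There is $M$ such that $T$ is a norm limit of matrix exponentials of bound $M$.
\item There are $M$, operators $R_j$ and integers $n_j\to\infty$ such that $\|R_j^{n_j}-T\|\to0$ and $\|R_j^k\|\le M$ for $0\le k\le n_j$.
\end{enumerate}
Moreover, $T$ is embeddable in a contraction semigroup if and only if one of \textup{(ii)}, \textup{(iii)}, \textup{(iv)} holds with $M=1$.
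\end{theorem}

\begin{proof}
All the assertions are preserved by taking adjoints, so we may assume that $T$ has dense range.

$(i)\implies(ii)\implies(iv)$: take $R_n=T_{1/n}$ for the first implication. The second is trivial.

$(iii)\implies(iv)$: if $\e^{A_j}P_j\to T$, take $R_j=\e^{A_j/j}P_j$ and $n_j=j$.

$(iv)\implies(i)$: since $R_j^k$ commutes with $R_j^{n_j}$, we have
\[
\|R_j^kT-TR_j^k\|\le2M\|R_j^{n_j}-T\|,\qquad 0\le k\le n_j .
\]
Fix $v\in H$ and $\eps>0$. All but finitely many of the vectors $R_j^kTv$ lie within $\eps$ of the relatively compact set $\{Tw:\|w\|\le M\|v\|\}$. So these vectors form a relatively compact set. As $T$ has dense range, hypothesis (b) of Proposition~\ref{prop:core} holds. Thus $T$ is embeddable, and the semigroup is contractive if $M=1$.

$(i)\implies(iii)$: let $L=\sup_{t\le1}\|T_t\|$, so that $\|T_t\|\le L^{1+t}$ for all $t$. For $t\ge1$, the operator $T_t=T_{t-1}T$ is compact, and $\|T_t-T\|\to0$ as $t\downarrow1$.

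Fix $n$, and put $m=n+n^{2/3}$ and $p_k(s)=\e^{-s}s^k/k!$. Let $(Q_l)$ be a quasicentral approximate unit for $T_{1/n}$, and let $P_l$ be the orthogonal projection onto the range of $Q_l$. Set $B_l=Q_lT_{1/n}Q_l$ and $A_l=m(B_l-I)|_{P_lH}$. Then
\[
\e^{tA_l}P_l=\sum_{k\ge0}p_k(mt)B_l^kP_l .
\]
For fixed $k\ge1$, we have $B_l^kP_l=B_l^k$ and $\|B_l^k-Q_l^{2k}T_{k/n}\|\to0$ as $l\to\infty$. If $k\ge n$, compactness of $T_{k/n}$ then gives $\|B_l^k-T_{k/n}\|\to0$. Since $\|B_l\|\le L$, dominated convergence yields
\begin{align*}
\limsup_l\ \sup_{t\le1}\|\e^{tA_l}\|&\le \sup_{t\le1}\sum_{k\ge0}p_k(mt)L^{1+k/n}=L\exp\big(m(L^{1/n}-1)\big),\\
\limsup_l\|\e^{A_l}P_l-T\|&\le2L^2\sum_{k<n}p_k(m)+\sum_{k\ge n}p_k(m)\|T_{k/n}-T\| .
\end{align*}
As $n\to\infty$, the first bound tends to $L^2$. The second tends to $0$. Indeed, by Chebyshev's inequality the Poisson weights $p_k(m)$ have total mass at most $mn^{-4/3}$ outside $[n,n+2n^{2/3}]$. On this interval $\|T_{k/n}-T\|\to0$ uniformly. The remaining terms are handled by the Cauchy--Schwarz inequality, because $\sum_kp_k(m)L^{2k/n}$ stays bounded.

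This proves (iii) with $M=L^2+1$. If $L=1$, then $\|B_l\|\le1$, so $A_l$ is dissipative and we may take $M=1$.
\end{proof}

\begin{corol}\label{cor:borel}
There is a Borel set $\mathcal F\subset\B(H)$, which is an $F_\sigma$ for the norm topology, with the following property: a compact operator which is injective or has dense range is embeddable if and only if it belongs to $\mathcal F$.
\end{corol}

\begin{proof}
Let $\mathcal F_M$ be the norm closure of the set of matrix exponentials of bound $M$, and let $\mathcal F=\bigcup_{M\in\N}\mathcal F_M$. Each $\mathcal F_M$ is norm closed and norm separable. It is therefore a countable intersection of countable unions of closed balls, and closed balls are strongly closed.
\end{proof}

Proposition~\ref{prop:core} also applies to other spaces and to some non-compact operators.

\begin{corol}
Let $T\in\B(X)$ have dense range. Condition \eqref{eq:roots} is necessary and sufficient for embeddability in each of the following cases:
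\begin{enumerate}[(i)]
\item $X$ is any Banach space, and $T$ is compact and indecomposable;
\item $X=H$, and those spaces $\ker(T-\lambda)^q$, $\lambda\in\C$, $q\ge1$, which are finite dimensional span a dense subspace.
\end{enumerate}
\end{corol}

\begin{proof}
Necessity is clear. In case (i), $X$ is separable and $R_n^kTv=TR_n^kv$. In case (ii), the operators $R_n^k$ leave the finite dimensional spaces in question invariant. In both cases the set $\{R_n^k:k\le n\}$ is strongly relatively compact, and Proposition~\ref{prop:core} applies.
\end{proof}

\begin{rem}
The uniform bound in \eqref{eq:roots} cannot be dropped. Let
\[
T=\bigoplus_{j\ge1}\e^{-j}\begin{pmatrix}1&j^2\\0&1\end{pmatrix},\qquad
R_n=\bigoplus_{j\ge1}\e^{-j/n}\begin{pmatrix}1&j^2/n\\0&1\end{pmatrix}.
\]
Then $T$ is trace class and injective with dense range, and $R_n$ is a bounded $n$-th root of $T$. Any $n$-th root commutes with $T$, so it differs from $R_n$ by a unimodular scalar on each block. Its $n$-th block has norm at least $n/\e$. Hence $T$ is not embeddable.
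\end{rem}

\begin{rem}
Some assumption on the kernel or the range is also needed. Let $\dim H=\infty$ and let $T$ be a nilpotent contraction of rank one and norm one. It has contractive roots of all orders, because the $n$-th power of a nilpotent Jordan block of size $n+1$ is a rank one nilpotent of norm one. But a semigroup through $T$ would leave the line $TH$ invariant, and $T_1$ cannot vanish on an invariant line. We leave open the description of the embeddable compact operators which are neither injective nor of dense range.
\end{rem}

\section{The algebra of a linear order}\label{sec:algebra}

\subsection{Construction}

Let $\Omega$ be the set of finite subsets of $\N$. Consider the Hilbert space
\[
K=\C e_0\oplus\bigoplus_{\beta\in\N}K_\beta,
\]
where $e_0$ is a unit vector and each $K_\beta$ is a copy of $\ell^2$. For $x\in\Omega$, put
\[
E_x=\C e_0\oplus\bigoplus_{\beta\notin x}K_\beta\subset K .
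\]
Let $E=\bigoplus_{x\in\Omega}E_x$ be the external Hilbert sum, and let $P_x$ be its coordinate projections. Note that $E_y\subset E_x$, as subspaces of $K$, when $x\subset y$.

A \emph{chain} is a sequence $c=(x_1\subsetneq x_2\subsetneq\dots\subsetneq x_{2k})$ in $\Omega$. With it we associate the operator $h_c$ on $E$ given by
\[
(h_cv)_{x_a}=\sum_{\substack{b\text{ even}\\ a<b\le2k}}\frac{v_{x_b}}{b-a}\qquad(a\text{ odd}),
\]
all the other coordinates of $h_cv$ being zero. We have $\|h_c\|\le k$. Moreover $h_cYh_c=0$ for every block diagonal operator $Y=\bigoplus_xY_x$. In particular $h_c^2=0$, and for such $Y$,
\begin{equation}\label{eq:conj}
\e^{sh_c}Y\e^{-sh_c}=Y+s(h_cY-Yh_c).
\end{equation}

Now let ${\prec}\in\LO$. The chain $c$ is \emph{admissible} for $\prec$ if, whenever $l<l'$, every element of $x_{l+1}\setminus x_l$ precedes every element of $x_{l'+1}\setminus x_{l'}$. No condition is imposed on $x_1$.

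Fix once and for all an enumeration, indexed by $j\ge1$, of all chains $c$ and all pairs $(N,x)\in\N\times\Omega$. Put $h_0=0$ and
\[
h_j=\begin{cases}
NP_x&\text{if the $j$-th item is }(N,x),\\
h_c&\text{if it is a chain $c$ admissible for $\prec$},\\
0&\text{if it is a chain not admissible for $\prec$}.
\end{cases}
\]
Each $h_j$ is a locally constant function of $\prec$, and $\|h_j\|\le\kappa_j$ with $\kappa_j$ independent of $\prec$. We define the unital algebra
\[
\A_\prec=\Big\{Y\in\B(E):\ \|Y\|_\prec:=\sup_{j\ge0}\|\e^{h_j}Y\e^{-h_j}\|<\infty\Big\}.
\]

For vectors $w_1,\dots,w_{2k}$ of $K$, set
\[
\Phi(w_1,\dots,w_{2k})=\frac1k\sum_{a\text{ odd}}\Big\|\sum_{\substack{b\text{ even}\\ b>a}}\frac{w_b-w_a}{b-a}\Big\|^2 .
\]

\begin{lemma}\label{lem:osc}
Every $Y\in\A_\prec$ is block diagonal, say $Y=\bigoplus_xY_x$. For every admissible chain $(x_1,\dots,x_{2k})$, we have
\[
\Phi(Y_{x_1}e_0,\dots,Y_{x_{2k}}e_0)\le4\|Y\|_\prec^2 .
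\]
\end{lemma}

\begin{proof}
Conjugation by $\e^{NP_x}$ multiplies the corner $P_xY(I-P_x)$ by $\e^N$. So this corner vanishes for every $x$, and $Y$ is block diagonal.

By \eqref{eq:conj}, $\|h_cY-Yh_c\|\le2\|Y\|_\prec$ for every admissible chain $c$. Let $v\in E$ have coordinate $e_0$ at $x_2,x_4,\dots,x_{2k}$ and $0$ elsewhere. Then $\|v\|^2=k$. For odd $a$, the coordinate of $(h_cY-Yh_c)v$ at $x_a$ is $\sum_b(Y_{x_b}e_0-Y_{x_a}e_0)/(b-a)$, the sum being over even $b>a$. The inequality follows.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $(w_n)$ be a bounded sequence in $K$. If $\Phi(w_{n_1},\dots,w_{n_{2k}})$ is bounded over all $k$ and all $n_1<\dots<n_{2k}$, then $(w_n)$ converges in norm.
\end{lemma}

\begin{proof}
Let $w$ be a weak cluster point, and suppose that $\|w_n-w\|\ge2\eps>0$ for infinitely many $n$. We choose $n_1<n_2<\cdots$ inductively. For odd $a$, we require $\|w_{n_a}-w\|\ge2\eps$ and put $\eta_a=(w-w_{n_a})/\|w-w_{n_a}\|$. For even $b$, we require $|\langle w_{n_b}-w,\eta_a\rangle|\le\eps$ for all odd $a<b$. Then $\Re\langle w_{n_b}-w_{n_a},\eta_a\rangle\ge\eps$ whenever $a$ is odd, $b$ is even and $a<b$. Consequently
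\[
\Phi(w_{n_1},\dots,w_{n_{2k}})\ge\frac{\eps^2}k\sum_{i=1}^k\Big(1+\frac13+\dots+\frac1{2i-1}\Big)^2,
\]
which tends to infinity with $k$. This is a contradiction.
\end{proof}

\subsection{Well-orders}

\begin{prop}\label{prop:wo}
If $\prec$ is a well-order, there is a multiplicative linear functional $\omega$ on $\A_\prec$ with $\omega(I)=1$ and $|\omega(Y)|\le\|Y\|$ for all $Y$.
\end{prop}

\begin{proof}
Identify $(\N,\prec)$ with a countable ordinal $\lambda$. For $\gamma\le\lambda$, let $\Omega_\gamma$ be the set of finite subsets of $[\gamma,\lambda)$. We define vectors $v^\gamma(Y,x)\in K$, for $Y\in\A_\prec$ and $x\in\Omega_\gamma$, by transfinite induction:
\[
v^0(Y,x)=Y_xe_0,\qquad v^{\gamma+1}(Y,x)=v^\gamma(Y,x\cup\{\gamma\}),
\]
and, when $\gamma$ is a limit ordinal,
\begin{equation}\label{eq:limit}
v^\gamma(Y,x)=\lim_{\alpha\uparrow\gamma}v^\alpha(Y,x).
\end{equation}
We prove by induction on $\gamma$ that the limit \eqref{eq:limit} exists in norm and that the following two properties hold.
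\begin{enumerate}[(P1)]
\item The vector $v^\gamma(Y,x)$ depends linearly on $Y$, has norm at most $\|Y\|$, and equals $e_0$ for $Y=I$. It is orthogonal to $K_\beta$ whenever $\beta<\gamma$ or $\beta\in x$.
\item Given $\alpha<\gamma$, $\eps>0$ and finitely many pairs $(Y,x)\in\A_\prec\times\Omega_\gamma$, there is a non-empty finite set $F\subset[\alpha,\gamma)$ such that
\[
\|v^\gamma(Y,x)-v^\alpha(Y,x\cup F)\|<\eps\qquad\text{for all these pairs}.
\]
\end{enumerate}
Both are clear for $\gamma=0$. In passing from $\gamma$ to $\gamma+1$, (P1) is immediate. For (P2), take $F=\{\gamma\}$ if $\alpha=\gamma$. If $\alpha<\gamma$, apply (P2) at level $\gamma$ to the pairs $(Y,x\cup\{\gamma\})$, and add $\gamma$ to the set obtained.

Now let $\gamma$ be a limit ordinal, and fix $Y\in\A_\prec$ and $x\in\Omega_\gamma$. Let $0=\alpha_0<\alpha_1<\dots<\alpha_{2k}<\gamma$ and $\eps>0$. Using (P2) below $\gamma$, we choose non-empty finite sets $F_i\subset[\alpha_{i-1},\alpha_i)$ in the order $i=2k,2k-1,\dots,1$, so that
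\[
\|v^{\alpha_i}(Y,y)-v^{\alpha_{i-1}}(Y,y\cup F_i)\|<\eps
\]
for $y=x$ and for $y=x\cup F_{i+1}\cup\dots\cup F_l$, $i<l\le2k$. All these sets $y$ belong to $\Omega_{\alpha_i}$, as required. Put $x_l=x\cup F_1\cup\dots\cup F_l$. Adding $l$ of these inequalities, we obtain
\[
\|v^{\alpha_l}(Y,x)-Y_{x_l}e_0\|<l\eps,\qquad 1\le l\le2k .
\]
The sets $F_i$ are disjoint from $x$ and lie in consecutive intervals, so $(x_1,\dots,x_{2k})$ is an admissible chain. We apply Lemma~\ref{lem:osc} and let $\eps\to0$. This gives
\[
\Phi\big(v^{\alpha_1}(Y,x),\dots,v^{\alpha_{2k}}(Y,x)\big)\le4\|Y\|^2_\prec .
\]
By Lemma~\ref{lem:conv}, $v^\alpha(Y,x)$ converges in norm along every sequence of ordinals increasing to $\gamma$. Since $\gamma$ is countable, the limit \eqref{eq:limit} exists.

Property (P1) passes to this limit. For (P2), choose $\gamma'\in(\alpha,\gamma)$ such that $v^{\gamma'}$ is within $\eps/2$ of $v^\gamma$ on the given pairs, and use (P2) at level $\gamma'$. The induction is complete.

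By (P1), the vector $v^\lambda(Y,\varnothing)$ is orthogonal to every $K_\beta$. So it equals $\omega(Y)e_0$, where $\omega$ is linear, $\omega(I)=1$ and $|\omega(Y)|\le\|Y\|$. Let $Y,Z\in\A_\prec$ and $\eps>0$. By (P2) with $\alpha=0$, there is $F\in\Omega$ such that the three vectors
\[
Y_Fe_0-\omega(Y)e_0,\qquad Z_Fe_0-\omega(Z)e_0,\qquad Y_FZ_Fe_0-\omega(YZ)e_0
\]
have norm less than $\eps$. Hence $|\omega(YZ)-\omega(Y)\omega(Z)|\le(1+\|Y\|+\|Z\|)\eps$, and $\omega$ is multiplicative.
\end{proof}

\subsection{Orders with a descending sequence}

Let $E'=\bigoplus_x(E_x\ominus\C e_0)$. This subspace reduces every $h_j$, and we write $h'_j=h_j|_{E'}$. The operators $h_j$ act in the same way on all the basis directions of each $K_\beta=\ell^2$. Thus
\begin{equation}\label{eq:tensor}
E'=E''\otimes\ell^2\quad\text{and}\quad h_j'=h_j''\otimes I,\qquad\text{where }E''=\bigoplus_{x\in\Omega}\ell^2(\N\setminus x).
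\end{equation}

\begin{prop}\label{prop:ill}
If $\prec$ is not a well-order, there is a unitary operator $U:E\to E'$ such that, for all $j\ge0$ and $0\le s\le1$,
\[
\|\e^{sh'_j}U\e^{-sh_j}\|\le1+2\pi\qquad\text{and}\qquad\|\e^{sh_j}U^{-1}\e^{-sh'_j}\|\le1+2\pi .
\]
\end{prop}

\begin{proof}
Choose $\beta_1\succ\beta_2\succ\cdots$. For $x\in\Omega$, let $i(x)$ be the least $i$ such that $\beta_i\notin x$. The key observation is that \emph{$i(x)$ changes its value at most once along an admissible chain}.

Indeed, $i(x)$ is non-decreasing along any chain. If $i(x_{l+1})>i(x_l)$, then $\beta_{i(x_l)}\in x_{l+1}\setminus x_l$. If this happened at two places $l<l'$, admissibility would give $\beta_{i(x_l)}\prec\beta_{i(x_{l'})}$. This is impossible, because $i(x_l)<i(x_{l'})$.

For each $i$, let $U_i$ be an isometry of $K$ which maps $\C e_0\oplus K_{\beta_i}$ onto $K_{\beta_i}$ and is the identity on the other spaces $K_\beta$. Since $\beta_{i(x)}\notin x$, the isometry $U_{i(x)}$ maps $E_x$ onto $E_x\ominus\C e_0$. So
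\[
U=\bigoplus_{x\in\Omega}U_{i(x)}|_{E_x}
\]
is unitary from $E$ onto $E'$. It intertwines the coordinate projections, which settles the cases $h_j=NP_x$ and $h_j=0$.

Let $h_j=h_c$, where $c=(x_1,\dots,x_{2k})$ is admissible, and put $\Delta=h_j'U-Uh_j$. For $a$ odd, $b$ even and $a<b$, the block of $\Delta$ from $E_{x_b}$ to $E_{x_a}$ is
\[
\frac1{b-a}\big(U_{i(x_b)}-U_{i(x_a)}\big)\big|_{E_{x_b}} .
\]
All the other blocks vanish. If $i(x)$ is constant on $c$, then $\Delta=0$. Otherwise it changes exactly once, say from the value $i$ at $x_l$ to the value $i'$ at $x_{l+1}$. Then $\Delta$ is a restriction of the tensor product of $U_{i'}-U_i$ with the scalar matrix $\big(1/(b-a)\big)$, indexed by odd $a\le l$ and even $b>l$. Since $b-a=(l-a)+(b-l-1)+1$, this is a submatrix of Hilbert's matrix. Hence $\|\Delta\|\le2\pi$.

Finally, as in \eqref{eq:conj},
\[
\e^{sh'_j}U\e^{-sh_j}=U+s\Delta,\qquad \e^{sh_j}U^{-1}\e^{-sh'_j}=U^{-1}-sU^{-1}\Delta U^{-1}.
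\]
The two estimates follow.
\end{proof}

\section{Complexity of the class of embeddable operators}\label{sec:complexity}

We now work on the separable infinite dimensional Hilbert space $H=\ell^2(\Z;E)$. We write $S$ for the bilateral shift, $(S\xi)_{m+1}=\xi_m$, which is unitary.

\subsection{Weighted shifts and their commutants}

Let $G_m\in\B(E)$ be invertible operators and $\rho_m$ positive numbers, for $m\in\Z$. Put
\[
D_m=\rho_mG_m,\qquad W_m=D_{m+1}D_m^{-1}.
\]
When $\sup_m\|W_m\|<\infty$, we define $T\in\B(H)$ by
\begin{equation}\label{eq:shift}
(T\xi)_{m+1}=W_m\xi_m .
\end{equation}
As the weights are invertible, $T$ is injective and has dense range.

\begin{lemma}\label{lem:commutant}
With every $Y\in\B(H)$ commuting with $T$ one can associate operators $\widehat Y(n)\in\B(E)$, $n\in\Z$, such that
\begin{equation}\label{eq:coef}
\|G_{m+n}\widehat Y(n)G_m^{-1}\|\le\frac{\rho_m}{\rho_{m+n}}\|Y\|,\qquad m,n\in\Z .
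\end{equation}
We have $\widehat T(1)=I$ and $\widehat T(n)=0$ for $n\ne1$. If $Y$ and $Z$ commute with $T$, then
\begin{equation}\label{eq:product}
\widehat{YZ}(n)=\sum_{k\in\Z}\widehat Y(n-k)\widehat Z(k),
\end{equation}
with strong convergence.
\end{lemma}

\begin{proof}
Let $(Y^{a,b})$ be the block matrix of $Y$. The relation $YT=TY$ reads $Y^{a+1,b+1}W_b=W_aY^{a,b}$. It says that $D_a^{-1}Y^{a,b}D_b$ depends only on $a-b$, and we call this operator $\widehat Y(a-b)$. Then \eqref{eq:coef} is the inequality $\|Y^{m+n,m}\|\le\|Y\|$, and \eqref{eq:product} is the rule for multiplying block matrices.
\end{proof}

\subsection{The non-Borel theorem}

\begin{theorem}\label{thm:main}
Let $\eps>0$, and let $\mathcal E\subset\B(H)$ be either of the following classes:
\begin{enumerate}[(a)]
\item the quasinilpotent contractions which are injective and have dense range;
\item the invertible operators $T$ with $\|T-S\|<\eps$.
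\end{enumerate}
There is a strongly continuous map ${\prec}\mapsto T_\prec$ from $\LO$ into $\mathcal E$ such that, for every ${\prec}\in\LO$, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item The operator $T_\prec$ is embeddable.
\item The operator $T_\prec$ has a $d$-th root for some $d\ge2$.
\item The order $\prec$ is not a well-order.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $T_\prec$ is the shift \eqref{eq:shift}, and every $G_m$ has the form $\e^{sh_j}$ with $0\le s\le1$. The numbers $s$, $j$ and $\rho_m$ depend on $m$ but not on $\prec$. Each weight is therefore a locally constant function of $\prec$. The weights will be uniformly bounded, so ${\prec}\mapsto T_\prec$ is strongly continuous.

\emph{Choice in case} (a). Let $G_m=I$ for $m<0$, and let $G_{2j}=G_{2j+1}=\e^{h_j}$ for $j\ge0$. Define $\rho_m$ by $\rho_0=1$ and
\[
\frac{\rho_{m+1}}{\rho_m}=\begin{cases}
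1/|m|&\text{if }m<0,\\
1&\text{if }m=2j\ge0,\\
\e^{-\kappa_j-\kappa_{j+1}}/(j+1)&\text{if }m=2j+1>0.
\end{cases}
\]
Then $\|W_m\|\le1$ for all $m$, and $\|W_m\|\,\|W_{m+1}\|\to0$ as $|m|\to\infty$. Hence $T_\prec$ is a quasinilpotent contraction, and it belongs to class (a).

\emph{Choice in case} (b). Choose $\delta>0$ with $(1+\delta)^3-1<\min(\eps,1)$, and positive integers $N_j$ with $\e^{\kappa_j/N_j}\le1+\delta$. Let $G_0=I$. Then let $G_1,G_2,\dots$ run, for $j=1,2,\dots$ in turn, through the operators
\[
\e^{sh_j},\qquad s=\tfrac1{N_j},\ \tfrac2{N_j},\ \dots,\ 1,\ \dots,\ \tfrac1{N_j},\ 0 .
\]
Put $G_{-m}=G_m$ and $\rho_m=(1+\delta)^{2|m|}$. For every $m$, the operator $G_{m+1}G_m^{-1}$ and its inverse are within $\delta$ of $I$. Thus $\|W_m-I\|\le(1+\delta)^3-1$, and $T_\prec$ belongs to class (b).

$(iii)\implies(i)$: let $U$ be given by Proposition~\ref{prop:ill}. Let $D'_m=D_m|_{E'}$, and let $T'$ be the restriction of $T_\prec$ to $\ell^2(\Z;E')$. The diagonal operator
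\[
\Theta=\bigoplus_{m\in\Z}D_m'UD_m^{-1}:\ell^2(\Z;E)\to\ell^2(\Z;E')
\]
and its inverse have norm at most $1+2\pi$, and $\Theta T_\prec=T'\Theta$. By \eqref{eq:tensor}, $T'$ has the form $T''\otimes I$, so it is embeddable by Lemma~\ref{lem:susp}. Therefore $T_\prec=\Theta^{-1}T'\Theta$ is embeddable.

$(i)\implies(ii)$: take the value of the semigroup at time $1/2$.

$(ii)\implies(iii)$: suppose that $\prec$ is a well-order and that $R^d=T_\prec$ with $d\ge2$. Then $R$ commutes with $T_\prec$. Let $\omega$ be given by Proposition~\ref{prop:wo}.

Consider first case (a), and let $Y$ commute with $T_\prec$. For $n<0$ and $m<0$, \eqref{eq:coef} gives $\|\widehat Y(n)\|\le\|Y\|/|m|$. Hence $\widehat Y(n)=0$ for $n<0$. Taking $m=2j$ and $n\in\{0,1\}$ in \eqref{eq:coef}, we see that $\widehat Y(0)$ and $\widehat Y(1)$ belong to $\A_\prec$. By \eqref{eq:product}, the equation $R^d=T_\prec$ now yields
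\[
\widehat R(0)^d=0,\qquad\sum_{i=0}^{d-1}\widehat R(0)^i\,\widehat R(1)\,\widehat R(0)^{d-1-i}=I .
\]
Applying $\omega$, we find $\omega(\widehat R(0))=0$ and $d\,\omega(\widehat R(0))^{d-1}\omega(\widehat R(1))=1$. This is a contradiction.

Consider now case (b), and again let $Y$ commute with $T_\prec$. Given $j$ and $n$, choose $m$ with $G_m=\e^{h_j}$ and $mn\ge0$. This is possible because $G_{-m}=G_m$. Then $\rho_m/\rho_{m+n}=(1+\delta)^{-2|n|}$ and $\|G_mG_{m+n}^{-1}\|\le(1+\delta)^{|n|}$. So \eqref{eq:coef} shows that $\widehat Y(n)\in\A_\prec$ and
\[
\|\widehat Y(n)\|\le\|\widehat Y(n)\|_\prec\le(1+\delta)^{-|n|}\|Y\| .
\]
Therefore
\[
f_Y(z)=\sum_{n\in\Z}\omega\big(\widehat Y(n)\big)z^n
\]
is a continuous function on $\T$. The series \eqref{eq:product} converges in norm, so $f_{YZ}=f_Yf_Z$ whenever $Y$ and $Z$ commute with $T_\prec$. In particular $f_R(z)^d=z$ on $\T$. This is impossible, since the winding number of $f_R^d$ is divisible by $d$.
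\end{proof}

\begin{corol}\label{cor:main}
Let $H$ be a separable infinite dimensional Hilbert space.
\begin{enumerate}[(i)]
\item The set of embeddable operators on $H$ is complete analytic, and hence not Borel. The same holds for the set of $d$-th powers, for every $d\ge2$.
\item Let $\mathcal E$ be one of the two classes of Theorem~\ref{thm:main}. Every Borel set which contains all the embeddable operators of $\mathcal E$ also contains an operator of $\mathcal E$ with no root of any order $d\ge2$.
\item Assertion \textup{(i)} holds on every separable Banach space with a complemented infinite dimensional Hilbert subspace. In particular it holds on $L^p(0,1)$ for $1<p<\infty$.
\end{enumerate}
\end{corol}

\begin{proof}
$(i)$ These sets are analytic by Lemma~\ref{lem:analytic}. By Theorem~\ref{thm:main}, the preimage of each of them under ${\prec}\mapsto T_\prec$ is the set of orders which are not well-orders. It remains to apply Theorem~\ref{thm:LS}.

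$(ii)$ Otherwise the preimage of this Borel set would again be the set of orders which are not well-orders. That set is not Borel.

$(iii)$ Write $X=H\oplus Z$, and use the operators $T_\prec\oplus3I$ with $T_\prec$ in class (b). Since $\|T_\prec\|<2$, the projection onto $H$ along $Z$ is a Riesz projection of $T_\prec\oplus3I$. It therefore commutes with every root of this operator and with every semigroup through it. So $T_\prec\oplus 3I$ is embeddable, or has a $d$-th root, exactly when $T_\prec$ has the same property. In $L^p(0,1)$, the Rademacher functions span a complemented copy of $\ell^2$.
\end{proof}

\begin{rem}
Corollary~\ref{cor:main} shows that compactness cannot be removed from Corollary~\ref{cor:borel}, even for injective quasinilpotent operators with dense range. The difficulty does not come from the size of the semigroup: in case (a), the semigroups constructed above satisfy $\|T_t\|\le(1+2\pi)^2$ for all $t\ge0$, whatever the order.
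\end{rem}

\begin{thebibliography}{99}

\bibitem{ACEFL} Alam I., Chalendar I., El Chami F., Fricain E. and Lef\`evre P., Eventual ideal properties of the Riemann--Liouville analytic semigroup, arXiv:2404.19540.

\bibitem{Arv} Arveson W., Notes on extensions of $C^*$-algebras, Duke Math. J. 44 (1977), 329--355.

\bibitem{Bar} Bargmann V., On unitary ray representations of continuous groups, Ann. of Math. 59 (1954), 1--46.

\bibitem{CL} Chalendar I. and Lebreton R., Embedding of some classes of operators into strongly continuous semigroups, Canad. Math. Bull., 2025.

\bibitem{CM} Conway J.B. and Morrel B.B., Roots and logarithms of bounded operators on Hilbert space, J. Funct. Anal. 70 (1987), 171--193.

\bibitem{DM} Dani S.G. and McCrudden M., Embeddability of infinitely divisible distributions on linear Lie groups, Invent. Math. 110 (1992), 237--261.

\bibitem{DP} Deckard D. and Pearcy C., On rootless operators and operators without logarithms, Acta Sci. Math. (Szeged) 28 (1967), 1--7.

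\bibitem{E1} Eisner T., Embedding operators into strongly continuous semigroups, Arch. Math. 92 (2009), 451--460.

\bibitem{E2} Eisner T., Stability of operators and operator semigroups, Oper. Theory Adv. Appl. 209, Birkh\"auser, Basel, 2010.

\bibitem{ER} Eisner T. and Radl A., Embeddability of real and positive operators, Linear Multilinear Algebra 70 (2022).

\bibitem{FRW} Foreman M., Rudolph D.J. and Weiss B., The conjugacy problem in ergodic theory, Ann. of Math. 173 (2011), 1529--1586.

\bibitem{FGOY} Fricain E., Grivaux S., Ostermann M. and Yakubovich D., Embedding of Toeplitz operators with smooth symbols into strongly continuous semigroups, arXiv:2601.04146.

\bibitem{HLS} Halmos P.R., Lumer G. and Sch\"affer J.J., Square roots of operators, Proc. Amer. Math. Soc. 4 (1953), 142--149.

\bibitem{Heyer} Heyer H., Probability measures on locally compact groups, Springer, Berlin, 1977.

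\bibitem{HL} Humke P.D. and Laczkovich M., The Borel structure of iterates of continuous functions, Proc. Edinburgh Math. Soc. 32 (1989), 483--494.

\bibitem{Kech} Kechris A.S., Classical descriptive set theory, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{King} Kingman J.F.C., The imbedding problem for finite Markov chains, Z. Wahrscheinlichkeitstheorie verw. Gebiete 1 (1962), 14--24.

\bibitem{KP} Kwapie\'n S. and Pe\l czy\'nski A., The main triangle projection in matrix spaces and its applications, Studia Math. 34 (1970), 43--68.

\bibitem{Lam} Lambert A., Unitary equivalence and reducibility of invertibly weighted shifts, Bull. Austral. Math. Soc. 5 (1971), 157--173.

\end{thebibliography}

\end{document}
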